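\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathbb M}
\newcommand{\DD}{\mathbf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
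\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{The generalised Tate conjecture and Galois images\\ for Kummer covers of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a smooth, projective variety over a number field and a morphism $f$ from it to the projective line, we study the $p$-adic cohomology which appears on adjoining an $n$th root of $f$. For every large $n$, and a non-empty range of primes $p$, we prove that all Hodge--Tate coniveau in this cohomology is inherited from the fibres of $f$. In particular, the generalised Tate conjecture, in its Hodge--Tate form, holds for the new cohomology of sufficiently ample Lefschetz pencils. The variety and the morphism are fixed, and are not assumed to be generic.

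We deduce that the Lie algebra of the Galois image contains the derived Lie algebra of the convolution group. For Lefschetz pencils it follows that the new cohomology is a semisimple Galois representation.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction and statement of main results}
Let $Y$ be a smooth, projective variety over $\Q$, and write $H^i(Y):=H^i_{\text{\'et}}(Y_{\Qb},\Q_p)$. We do not require varieties to be geometrically connected, so this includes varieties over any number field. We normalise Hodge--Tate weights so that $\Q_p(-1)$ has weight $1$. The classes supported in codimension $k$ form a subrepresentation with Hodge--Tate weights $\ge k$, and the $p$-adic counterpart of Grothendieck's generalised Hodge conjecture \cite{Gro} asserts the converse:

\begin{conjecture}[Generalised Tate Conjecture, Hodge--Tate form]\label{GTC}
A subrepresentation of $H^i(Y)$ whose Hodge--Tate weights are all $\ge k$ is supported on a closed subset of codimension $\ge k$.
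\end{conjecture}

For $i=2k$ this contains the usual Tate conjecture on \emph{Tate classes}, i.e., on elements of $H^{2k}(Y)(k)$ fixed by an open subgroup of $G_\Q$. A companion conjecture of Grothendieck and Serre predicts that $H^i(Y)$ is semisimple.

We study these conjectures for Kummer covers. Fix a smooth, projective variety $X$ over $\Q$ of pure dimension $d$ and a morphism $f:X\to\PP^1$ which is non-constant on each component. Fix also a dense open $B\subseteq\Gm$ over which $f$ is smooth, and a point $b\in B(\Q)$. Put $U:=f^{-1}(B)$, let $U_n\to B_n$ be the pullback of $U\to B$ along the $n$th power map of $\Gm$, and let $X_n$ be a smooth $\mu_n$-equivariant compactification of $U_n$. The \emph{new} part of a cohomology group is the summand on which $\mu_n$ acts through faithful characters. We set
\[H^i_n:=\operatorname{Im}\big(H^i(X_n)\to H^i(U_n)\big)^\new.\]
This is the new cohomology of $X_n$ modulo the classes supported on the finitely many fibres making up $X_n\setminus U_n$.

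Each of our results asserts the existence of a constant $C$, depending only on the fixed data, such that its conclusion holds for all integers $n$ and primes $p$ satisfying
\begin{equation}\tag{$*$}
p\ge C,\qquad p\nmid n,\qquad \log n\ge C(\log p)^2.
\end{equation}
For a fixed $p\ge C$ this allows all large $n$ prime to $p$. Moreover, \emph{every} large $n$ satisfies $(*)$ for some $p$ (Remark \ref{rem_range}).

\begin{theorem}[See Thm.~\ref{thm_main}]\label{intro_main}
Assume $(*)$, and let $I\subseteq H^i_n$ be a subrepresentation with Hodge--Tate weights $\ge k$. Then $I\subseteq H^1(B_{n,\Qb},\V')$ for some lisse subsheaf $\V'\subseteq R^{i-1}f_*\Q_p$ on $B$ whose stalk at $b$ has Hodge--Tate weights $\ge k$.
\end{theorem}

When $i=2k$ no such non-zero subsheaf exists, and we obtain:

\begin{corollary}[See Corol.~\ref{cor_tate}]\label{intro_tate}
Assume $(*)$. Then every new Tate class on $X_n$, of any codimension, is supported on $X_n\setminus U_n$.
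\end{corollary}

The second main result concerns the whole Galois image. A faithful character $\chi:\mu_n(\Qb)\to\Qb_p^\times$ defines a Kummer sheaf $\cL_\chi$ on $\Gm$, and hence a representation $H_\chi:=H^i(f^{-1}(\Gm)_{\Qb},f^*\cL_\chi)$ of $G_{\Q(\mu_n)}$. The convolution formalism of O.~Gabber and F.~Loeser \cite{GL} provides a reductive group $\mathbf G_\chi\subseteq GL(H_\chi)$, which depends only on the topology of $f$.

\begin{theorem}[See Thm.~\ref{thm_image}]\label{intro_image}
Assume $(*)$. Then the Zariski closure of the image of $G_{\Q(\mu_n)}$ in $GL(H_\chi)$ contains the derived group of the identity component of $\mathbf G_\chi$.
\end{theorem}

If $f$ is a Lefschetz pencil which is smooth over $0$ and $\infty$, then we may take $X_n$ to be the pullback of $X$ along the $n$th power map of $\PP^1$, and the conclusions are as follows:

\begin{corollary}[See Corols.~\ref{cor_lef} and \ref{cor_ss}]\label{intro_lef}
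Let $f$ be such a pencil, with non-zero vanishing cohomology, and assume $(*)$. Then $H^*(X_n)^\new$ is a semisimple Galois representation and satisfies the Tate conjecture. It satisfies Conjecture \ref{GTC} if the vanishing cohomology contains a non-zero holomorphic $(d-1)$-form, as it does for any sufficiently ample pencil.
\end{corollary}

For example, let $F,G$ be forms of degree $\ge4$ over a number field which define smooth surfaces and span a Lefschetz pencil in $\PP^3$. If $n$ is prime, the cohomology of the threefold $x^nF=y^nG$ in $\PP^3\times\PP^1$ is the sum of its new part and the cohomology of the blow-up of $\PP^3$ along a curve. So, under $(*)$, Conjecture \ref{GTC} and the semisimplicity conjecture hold for this threefold in all degrees.

We stress that we say nothing about primes outside the range $(*)$, and that for general $f$ we do not prove that the Tate classes supported on $X_n\setminus U_n$ are algebraic. The closest earlier results known to us are the following:
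\begin{itemize}
\item For Fermat varieties the spaces $H_\chi$ are described by Jacobi sums. Finiteness statements of the above kind then become combinatorial, and were studied by N.~Koblitz and D.~Rohrlich \cite{KR} and N.~Aoki \cite{Aoki}, among others.
\item Divisor classes in Kummer towers, i.e., Mordell--Weil ranks over $\C(t^{1/n})$, were studied by P.~Stiller \cite{Stiller}, L.~Fastenberg \cite{Fas} and J.~Ellenberg \cite{Ell}. Boundedness of these ranks is proved in the recent preprint \cite[\S6.1]{MW}. These results bound the cycles which exist, whereas the conjectures above concern classes not known to come from cycles.
\item For fixed $n$, large geometric monodromy and Hilbert irreducibility give a large Galois image for sufficiently general members of a family, as in T.~Terasoma's work \cite{Ter}. B.~Lawrence and W.~Sawin \cite{LS} use convolution groups to obtain large geometric monodromy for twisted cohomology in families. Hilbert irreducibility does not determine the Galois image of a prescribed member.
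\item Theorem \ref{intro_image} is a number field analogue of N.~Katz' theorem \cite{Katz} that, over finite fields, the Frobenii on the spaces $H_\chi$ equidistribute in the convolution group as $\chi$ varies.
\end{itemize}

We close with an outline of the proof of Theorem \ref{intro_main}. The new de Rham cohomology of $U_n$ is a sum of eigenspaces indexed by the fractions $j/n$, and the crystalline Frobenius sends the $j$th to the $pj$th. Modulo $p$ this map depends only on the leading base $p$ digits of $j/n$. This is the phenomenon behind Stickelberger's theorem and B.~Dwork's Boyarsky principle \cite{Dwork}. A subrepresentation therefore behaves like a finite automaton reading the digits of $j/n$.

Changing the next digit moves the Hodge filtration by the contiguity operator $s\mapsto s+1$ of the Mellin transform. In Section \ref{sec_contig} we show that only classes coming from the fibres stay in $F^k$ under all such moves. So, if the theorem fails, the automaton regularly forbids a fixed proportion of the digits. In Section \ref{sec_frob} we show that too few strings of digits then remain to account for all the fractions $j/n$. Theorem \ref{intro_image} is deduced in Section \ref{sec_image} by applying Corollary \ref{intro_tate} to convolution powers of $f$.

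\section{Conjecture \ref{GTC} for Kummer covers}\label{sec_conj}
We keep the notation of the Introduction, and write $t$ both for the coordinate on $\Gm$ and for its pullback to $X$. After blowing up outside $U$, we may assume that $D:=X\setminus U=\sum_\nu D_\nu$ is a strict normal crossings divisor. Write $\operatorname{div}t=\sum_\nu m_\nu D_\nu$, and let $N$ be the least common multiple of the non-zero $|m_\nu|$. Fix a degree $i$, let $\iota:B\to\Gm$ be the inclusion, and put
\[\V:=R^{i-1}f_*\Q_p|_B,\qquad V:=\V_{\bar b}=H^{i-1}(U_b).\]
The words ``large'' and ``constant'' always refer to bounds depending only on $(X,f,B,b)$.

\begin{remark}[The group $H^i_n$]\label{rem_H}
The eigenvalues of the local monodromy of $R^qf_*\Q_p$ at $0$ and $\infty$ are $N$th roots of unity. So, for $n>N$, the Leray spectral sequence gives $H^i(U_n)^\new=H^1(B_{n,\Qb},\V)^\new$. The subspace $H^i_n$ is the part of lowest weight, which is intersection cohomology:
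\[H^i_n\otimes\Qb_p=\bigoplus_{\chi\text{ faithful}}H^1(\mathbb G_{m,\Qb},\iota_*\V\otimes\cL_\chi).\]
The same holds in Betti and de Rham cohomology. We call a geometrically irreducible constituent of $\V$ \emph{Kummer} if it extends to a local system on $\Gm$. Such a constituent has rank one and order dividing $N$, so it contributes nothing to $H^i_n$.
\end{remark}

\begin{remark}[The condition $(*)$]\label{rem_range}
By Chebyshev's estimate, if $n$ is large then the product of the primes between $C$ and $3\log n$ exceeds $n$. One of them does not divide $n$, and it satisfies $(*)$.
\end{remark}

The following is proved in Sections \ref{sec_contig} and \ref{sec_frob}; in the rest of this section we draw its immediate consequences.

\begin{theorem}\label{thm_main}
There is a constant $C$ such that the following holds under $(*)$. If $I\subseteq H^i_n$ is a $G_\Q$-stable subspace with Hodge--Tate weights $\ge k$, then there is a lisse subsheaf $\V'\subseteq\V$ on $B$ such that $I\subseteq H^1(B_{n,\Qb},\V')$ and such that $V':=\V'_{\bar b}$ has Hodge--Tate weights $\ge k$.
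\end{theorem}

\begin{corollary}\label{cor_tate}
Under $(*)$, the group $H^{2k}_n$ has no non-zero subrepresentation with Hodge--Tate weights $\ge k$. In particular, $H^{2k}_n(k)$ contains no non-zero Tate class.
\end{corollary}
\begin{proof}
It suffices to show that the subrepresentation $V'\subseteq H^{2k-1}(U_b)$ given by Theorem \ref{thm_main} is zero. Let $m\ge k\dim V'$ be the sum of its Hodge--Tate weights. By class field theory over $\Q$, the Hodge--Tate character $\det V'$ is the product of $\Q_p(-m)$ and a character of finite order. The Weil conjectures now give $2m=(2k-1)\dim V'$, whence $V'=0$.
\end{proof}

\begin{corollary}\label{cor_lef}
Let $f$ be a Lefschetz pencil, smooth over $0$ and $\infty$, with non-zero vanishing cohomology, and let $X_n$ be the pullback of $X$. Under $(*)$, the group $H^*(X_n)^\new$ contains no non-zero Tate class. If the vanishing cohomology contains a non-zero holomorphic $(d-1)$-form, then every non-zero subrepresentation of $H^*(X_n)^\new$ has $0$ among its Hodge--Tate weights.
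\end{corollary}
\begin{proof}
By Picard--Lefschetz theory \cite[\S4.3]{WeilII}, the sheaf $R^qf_*\Q_p$ on $\PP^1$ is geometrically constant for $q\ne d-1$. For $q=d-1$ it is the sum of a geometrically constant sheaf and the direct images of the sheaves of vanishing cohomology. There is one of the latter for each geometric component of $X$, and each is absolutely irreducible. Hence $H^*(X_n)^\new=H^d_n$, and the first claim follows from Corollary \ref{cor_tate}.

Suppose that $I\neq0$ has Hodge--Tate weights $\ge1$. Then the sheaf $\V'$ of Theorem \ref{thm_main} is not geometrically constant, so it projects onto one of the sheaves of vanishing cohomology. This projection is defined over a number field. The vanishing cohomology therefore has Hodge--Tate weights $\ge1$, so it contains no holomorphic $(d-1)$-form.
\end{proof}

\section{Contiguity and the Hodge filtration}\label{sec_contig}
The goal of this section is Corollary \ref{cor_spread}, which will supply the forbidden digits. We fix a model of $(X,D)$ over some $\Z[1/M]$, with $N\mid M$, which is smooth and projective with relative strict normal crossings and on which $\operatorname{div}t=\sum m_\nu D_\nu$.

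Let $R$ be a $\Z[1/M]$-algebra, $s\in R$, and $L=\cO(\sum c_\nu D_\nu)$. On $X_R$ we have the complex
\[\cK(L,s):=\big(\Omega^\bullet_{X}(\log D)\otimes L,\ d+s\,d\log t\big).\]
A \emph{cell} is a connected component of $\mathbb R\setminus\frac1N\Z$. For $\lambda$ in a cell we put
\[L_\lambda:=\cO\Big(\sum_\nu\lfloor\lambda m_\nu\rfloor D_\nu\Big),\qquad\cK_\lambda(s):=\cK(L_\lambda,s).\]
These depend only on the cell of $\lambda$, and we also use cells as subscripts. If $J$ is a bounded open interval with integer endpoints, let $L_J$ be the smallest sheaf $\cO(\sum c_\nu D_\nu)$ containing $L_\lambda$ for all cells $\lambda\subseteq J$, and put $\cK_J(s):=\cK(L_J,s)$.

\begin{lemma}\label{lem_shift}
\begin{enumerate}
\item[(i)] For $a\in\Z$, multiplication by $t^a$ gives isomorphisms $\cK_{a+\lambda}(a+s)\cong\cK_\lambda(s)$ and $\cK_{a+J}(a+s)\cong\cK_J(s)$.
\item[(ii)] If $sm_\nu-c_\nu$ is a unit of $R$, then $\cK(L(-D_\nu),s)\subseteq\cK(L,s)$ is a quasi-isomorphism.
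\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) is immediate. In (ii), the scalar $sm_\nu-c_\nu$ is the residue of the connection on $L$ along $D_\nu$, and it acts null-homotopically on the quotient complex \cite[\S2]{EV}.
\end{proof}

Let $\cV:=R^{i-1}f_*\Omega^\bullet_{U/B}$ with its Gauss--Manin connection, and let $\theta$ be the action of $t\frac{d}{dt}$. Taking $s$ to be an indeterminate, we make $\Gamma(B,\cV)$ into a $\Q[s]$-module by $s=-\theta$. Let $\mathcal R$ be obtained from $\Q[s]$ by inverting $s-\rho$ for all $\rho\in\frac1N\Z$. Over $\mathcal R$, Lemma \ref{lem_shift}(ii) shows that every $\cK_\lambda(s)$ and $\cK_J(s)$ computes the de Rham cohomology of $U$ twisted by $t^s$. By the Leray spectral sequence, their $i$th hypercohomology is therefore
\[\M_{\mathcal R}:=\Gamma(B,\cV)\otimes_{\Q[s]}\mathcal R.\]
In particular, $\M_{\mathcal R}$ is finitely generated over $\mathcal R$. In the same way, its fibre at a rational number $s_0\notin\frac1N\Z$ is
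\[\M(s_0)=\mathbb H^i(X,\cK_\lambda(s_0))=H^1_{\rm dR}(B,\cV\otimes t^{s_0}).\]

The generic fibre $\M$ is the algebraic Mellin transform of F.~Loeser and C.~Sabbah \cite{LSa}. Multiplication by $t$ induces a bijection $\tau$ of $\M$ which is semilinear for $s\mapsto s+1$. Let $F^c_\lambda\subseteq\M$ be the image of $\mathbb H^i(\sigma_{\ge c}\cK_\lambda(s))$. Lemma \ref{lem_shift}(i) gives
\begin{equation}\label{eq_tau}
\tau F^c_{\lambda+1}=F^c_\lambda.
\end{equation}

By P.~Deligne's semisimplicity theorem \cite[Prop.~1.13]{DelFin}, there is a decomposition of complex variations of Hodge structure
\begin{equation}\label{eq_dec}
\cV_\C=\bigoplus_\alpha E_\alpha\otimes\cW_\alpha,
\end{equation}
where the $E_\alpha$ are constant and the $\cW_\alpha$ are irreducible and pairwise non-isomorphic as connections. We shift the filtrations so that $\cW_\alpha=F^0\cW_\alpha\neq F^1\cW_\alpha$. Let $\ep^c$ be the projector onto the sum of those $E_\alpha\otimes\cW_\alpha$ for which
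\[\cW_\alpha\text{ is not Kummer}\qquad\text{and}\qquad F^cE_\alpha=0.\]
The second condition says that no non-zero horizontal subbundle of $E_\alpha\otimes\cW_\alpha$ lies in $F^c$. Both conditions are thus invariant under $\operatorname{Aut}(\C)$, and so $\ep^c$ is defined over $\Q$. It is a central idempotent of $\End_\nabla(\cV)$ preserving the Hodge filtration.

\begin{proposition}\label{prop_contig}
For every $c$ we have $\ep^c\M\cap\bigcap_\lambda F^c_\lambda=0$, where $\lambda$ runs over all cells.
\end{proposition}
\begin{proof}
We extend scalars to $\C$ and suppose that the intersection is non-zero. By (\ref{eq_tau}) it is stable under $\tau^{\pm1}$, so its preimage in $\Gamma(B,\ep^c\cV)$ is a non-zero module over $\C[t^{\pm1}]\langle\theta\rangle$. This module generates a horizontal subbundle of $\ep^c\cV$, which contains $e\otimes\cW$ for some $\cW=\cW_\alpha$ occurring in $\ep^c\cV$ and some $0\ne e\in E_\alpha$. Clearing denominators, we see that the module meets $e\otimes\Gamma(B,\cW)$ non-trivially. It therefore contains $e\otimes\cW^{\min}$, where the minimal extension $\cW^{\min}$ is the unique simple submodule of $\Gamma(B,\cW)$.

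Let $\lambda=j/n$ be a rational number lying in a cell. Then $\M(\lambda)$ is an eigenspace of $H^i_{\rm dR}(U_n)$, and $\sigma_{\ge\bullet}\cK_\lambda(\lambda)$ induces its Hodge filtration (see (\ref{eq_push}) below). By S.~Zucker's results \cite[\S\S13--15]{Zucker}, this filtered space is $\bigoplus_\alpha E_\alpha\otimes H^1(B,\cW_\alpha\otimes t^\lambda)$. Here each $H^1$ is filtered by means of the logarithmic de Rham complex of the canonical extension, whose residues have eigenvalues in $[0,1)$. The image of $\cW^{\min}$ in $H^1:=H^1(B,\cW\otimes t^\lambda)$ is the intersection cohomology $I\!H^1$.

Since $\M_{\mathcal R}$ is finitely generated, the inclusion of $e\otimes\cW^{\min}$ in $F^c_\lambda$ specialises at all but finitely many $\lambda$ in each cell. As $F^cE_\alpha=0$, we get $I\!H^1\subseteq F^1H^1$ for these $\lambda$. On the other hand, the residue map embeds $H^1/I\!H^1$ strictly into a sum of local monodromy coinvariants twisted by $(-1)$, and this sum is equal to its own $F^1$. It follows that
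\begin{equation}\label{eq_vanish}
0=\gr^0_FH^1=H^1(\PP^1,\mathcal G_\lambda),
\end{equation}
where $\mathcal G_\lambda$ is the quotient by $F^1$ of the canonical extension of $\cW\otimes t^\lambda$. The bundle $\mathcal G_\lambda$ depends only on the cell of $\lambda$, so (\ref{eq_vanish}) holds for every cell.

Let $r>0$ be the rank of $\cW/F^1$. By the degree formula for Hodge bundles \cite{Peters},
\[\chi(\PP^1,\mathcal G_\lambda)=r+\eta-\sum_{x\in\PP^1\setminus B}\rho_x(\lambda).\]
Here $\eta$ is the integral over $B$ of the Chern form of $\cW/F^1$ for the Hodge metric, and $\rho_x(\lambda)$ is the sum of the $r$ residue eigenvalues at $x$ which belong to $\mathcal G_\lambda$. By Griffiths' curvature formula $\eta\le0$, with equality only if $F^1\cW$ is horizontal, hence zero. For $x\in\Gm$ the number $\rho_x\ge0$ does not depend on $\lambda$, while $\rho_0(\lambda)$ and $\rho_\infty(\lambda)$ each have mean $r/2$ over $\lambda\in(0,1)$. Averaging (\ref{eq_vanish}) thus gives
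\[\eta-\sum_{x\in\Gm\setminus B}\rho_x\ge0.\]
Hence $F^1\cW=0$, so that $\cW$ is unitary, and its local monodromy is trivial at every point of $\Gm\setminus B$. So $\cW$ is Kummer, contrary to the definition of $\ep^c$.
\end{proof}

\begin{corollary}\label{cor_spread}
There are an integer $w\ge1$ and a non-zero $\Delta\in M\Z[s]$ with the following properties. Put $J:=(0,w)$, $R:=\Z[s,1/\Delta]$ and $\M_R:=\mathbb H^i(X_R,\cK_J(s))$. Then, for $1\le c\le d$:
\begin{enumerate}
\item[(i)] The hypercohomology groups of $\cK_J(s)$, and of $\sigma_{\ge c}\cK_\lambda(s)$ for the cells $\lambda\subseteq J$, are free over $R$. In particular, they commute with base change.
\item[(ii)] The idempotent $\ep^c$ preserves $\M_R\subseteq\M$, and the following map is a split injection:
\[\ep^c\M_R\longrightarrow\bigoplus_{\lambda\subseteq J}\Coker\big(\mathbb H^i(X_R,\sigma_{\ge c}\cK_\lambda(s))\to\M_R\big).\]
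\end{enumerate}
\end{corollary}
\begin{proof}
Since $\M$ is finite-dimensional, finitely many cells suffice in Proposition \ref{prop_contig}. By (\ref{eq_tau}) we may translate them into some $(0,w)$. Then (i) and (ii) hold over $\Q(s)$, and they spread out by generic freeness.
\end{proof}

Note that $\M_R$ and $\M_{\mathcal R}$ agree over $\mathcal R[1/\Delta]$. So at any rational $s_0\notin\frac1N\Z$ with $\Delta(s_0)\ne0$, the idempotent in (ii) specialises to the natural action of $\ep^c$ on $\M(s_0)$.

\section{Frobenius modulo $p$ and the proof of Theorem \ref{intro_main}}\label{sec_frob}
Throughout this section $p$ is a large prime, and $n>N$ is prime to $p$. Elements $j\in(\Z/n)^\times$ are represented by integers $0<j<n$; note that $j/n$ lies in a cell.

\subsection{Some remarks on Fontaine--Laffaille modules}\label{subsec_FL}
We write $\DD$ for the covariant functor of J.-M.~Fontaine and G.~Laffaille \cite{FL}. It is defined on subquotients of lattices in crystalline representations of $G_{\Q_p}$ with Hodge--Tate weights in a fixed interval of length $\le p-2$, and rationally it is $D_{\rm cris}$. It is exact, and it commutes with tensor products and internal Homs so long as the weights stay in the interval. All weights below are bounded independently of $p$ and $n$.

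A Fontaine--Laffaille module killed by $p$ is a filtered $\F_p$-vector space $\mathsf M$ with an isomorphism $\phi:\gr\mathsf M\to\mathsf M$. Morphisms are strict for the filtrations.

We use the following comparison theorem of G.~Faltings \cite[Thms.~4.1, 5.3 and 5.6]{Faltings}. Let $Y$ be smooth and proper over $\Z_p$, of relative dimension $<(p-1)/2$, and let $E\subseteq Y$ be a relative strict normal crossings divisor. Then
\[\DD\big(H^i_{\text{\'et}}((Y\setminus E)_{\Qb_p},\Z_p)\big)=\mathbb H^i(Y,\Omega_Y^\bullet(\log E)),\]
where the right side carries the Hodge filtration and the divided crystalline Frobenii. This identification is functorial, also over unramified extensions of $\Z_p$. It respects cup products and, when $E=\emptyset$, Gysin maps.

Modulo $p$, the map $\phi$ is induced by the Deligne--Illusie quasi-isomorphism
\[\Phi_Y:\bigoplus_a\Omega^a_{Y_{\F_p}}(\log E)[-a]\longrightarrow \mathrm{Fr}_*\Omega^\bullet_{Y_{\F_p}}(\log E);\]
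see \cite[\S2 and \S4.2]{DI} and the proof of \cite[Thm.~4.1]{Faltings}. It is represented by an $\cO_Y$-linear map into a \v Cech complex, given by an explicit formula in local logarithmic lifts of Frobenius.

We apply this to a model of $X_n$. The normalisation of $X_{\Z_p}$ in $U_n$ is Kummer log \'etale over $X_{\Z_p}$. A $\mu_n$-invariant regular subdivision of its fan yields a smooth, proper $X_n$ over $\Z_p$ with strict normal crossings boundary. The map $\pi:X_n\to X_{\Z_p}$ is log \'etale, and $R^q\pi_*\cO=0$ for $q>0$ \cite[\S10 and Thm.~11.3]{Kato}. Since $\pi_*\cO$ has eigensheaves $L_{j/n}\,t^{j/n}$, we obtain an identification of filtered complexes
\begin{equation}\label{eq_push}
\big(R\pi_*\Omega^\bullet_{X_n}(\log)\big)^\new=\bigoplus_{j\in(\Z/n)^\times}\cK_{j/n}(j/n).
\end{equation}
At most $N$ line bundles $L_{j/n}$ occur. So, as $p$ is large, the Hodge cohomology of these complexes is torsion-free, and therefore the Hodge--de Rham spectral sequence degenerates integrally. Thus $T:=H^i_{\text{\'et}}(U_{n,\Qb},\Z_p)^\new$ is torsion-free and
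\[\DD(T)=\bigoplus_j\DD(T)_j,\qquad\DD(T)_j=\mathbb H^i(X_{\Z_p},\cK_{j/n}(j/n)).\]
We put $\sH_j:=\DD(T)_j/p$. For each cell $\kappa\subseteq(0,1)$ we also put
\[\sG_\kappa:=\bigoplus_aH^{i-a}\big(X_{\F_p},\Omega^a(\log D)\otimes L_\kappa\big),\qquad\widetilde\sH_\kappa:=\mathbb H^i\big(X_{\F_p},\cK(L_\kappa^{p},0)\big).\]
These do not involve $n$. If $j/n\in\kappa$ then $\gr\sH_j=\sG_\kappa$, whose dimension is $\beta:=\dim\M$.

\begin{lemma}\label{lem_digit}
\begin{enumerate}
\item[(i)] Let $\Lambda\subseteq p\kappa$ be a cell, or an open interval with integer endpoints. Then the inclusion $L_\kappa^p\subseteq L_\Lambda$ induces an isomorphism $\widetilde\sH_\kappa\cong\mathbb H^i(X_{\F_p},\cK_\Lambda(0))$.
\item[(ii)] There is an isomorphism $\Phi_\kappa:\sG_\kappa\to\widetilde\sH_\kappa$, independent of $j$ and $n$, such that for $j/n\in\kappa$ the map $\phi$ on $\gr\sH_j$ is the composition
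\[\sG_\kappa\xrightarrow{\ \Phi_\kappa\ }\widetilde\sH_\kappa\cong\mathbb H^i(X_{\F_p},\cK_{pj/n}(0))\xrightarrow{\ t^{\lfloor pj/n\rfloor}\ }\sH_{pj}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $c_\nu$ be the coefficient of $D_\nu$ in $L_\kappa$. Its coefficient in $L_\Lambda$ lies in $[pc_\nu,pc_\nu+p-1]$. So $L_\Lambda$ is reached from $L_\kappa^p$ by steps to which Lemma \ref{lem_shift}(ii) applies with $s=0$.

(ii): Since $\pi$ is log \'etale, local logarithmic lifts of Frobenius on $X$ lift uniquely to $X_n$. With these choices we have $\Phi_{X_n}(g\,\pi^*\omega)=g^p\,\pi^*\Phi_X(\omega)$, for a function $g$ on $X_n$ and a logarithmic form $\omega$ on $X$. Taking $g\in L_\kappa t^{j/n}$, so that $g^p\in L_\kappa^p\,t^{pj/n}$, we obtain the claim with $\Phi_\kappa:=\mathbb H^i(\Phi_X\otimes L_\kappa)$.
\end{proof}

To isolate the contribution of the fibres we use the algebra $\cE:=\End(\V|_{B_{\Qb}})\subseteq\End(V)$. It is semisimple and $G_\Q$-stable, and its dimension $h$ is independent of $p$. By Remark \ref{rem_H} it acts $G_\Q$-equivariantly on $H^i_n$, commuting with $\mu_n$.

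\begin{lemma}\label{lem_End}
We have $\DD(\cE)=\End_\nabla(\cV)\otimes\Q_p$ inside $\End(\DD(V))$, and $\DD$ transforms the action of $\cE$ on $H^i_n$ into the natural action on de Rham cohomology.
\end{lemma}
\begin{proof}
Let $Z$ be a smooth, projective compactification of $U\times_BU$, with strict normal crossings boundary, to which both projections to $X$ extend. By the theorem of the fixed part \cite[\S4.1]{HodgeII}, $\cE$ is the image of
\[H^{2d-2}(Z)(d-1)\longrightarrow H^{2d-2}(U_b\times U_b)(d-1)\longrightarrow\End(V),\]
and likewise in de Rham cohomology. This proves the first claim.

As $p$ is large, $Z$ and its boundary have good reduction. The construction above, with a fine enough subdivision, gives a compactification $Z_n$ of $U_n\times_{B_n}U_n$ with good reduction, together with maps $q:Z_n\to Z$ and $q_1,q_2:Z_n\to X_n$. In both cohomology theories, the action on $H^i_n$ of the image of a class $z$ is induced by the endomorphism $x\mapsto q_{2*}(q^*z\cup q_1^*x)$ of $H^i(X_n)$. The comparison theorem respects this formula.
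\end{proof}

\subsection{Counting digits}\label{subsec_count}
Let $I\subseteq H^i_n$ be as in Theorem \ref{thm_main}. The sum of its translates under $\mu_n(\Qb)$ is a quotient of $\Q_p[\mu_n(\Qb)]\otimes I$, so it still has Hodge--Tate weights $\ge k$. We may therefore assume that $I$ is stable under $\mu_n(\Qb)$. Let $\mathfrak l\subseteq\cE$ be the annihilator of $I$, a $G_\Q$-stable left ideal. The heart of the article is the following:

\begin{proposition}\label{prop_key}
There is a constant $C$ such that, under $(*)$, we have $\ep^cF^{c-k}\DD(\cE)\subseteq\DD(\mathfrak l)$ for $1\le c\le d$.
\end{proposition}

We suppose for the rest of Section \ref{subsec_count} that this inclusion fails for some $c$. So that the failure remains visible modulo $p$, we use a lattice adapted to $I$, namely
\[P:=\{e\in\cE/\mathfrak l\ :\ e(I\cap T)\subseteq T\}.\]
It depends on $n$, but its rank is at most $h$. Write $\bar P=P/p$ and $\bar T=T/p$, and let $\bar A$ be the image of $I\cap T$ in $\Hom(\bar P,\bar T)$. Since $P$ is saturated in $\Hom(I\cap T,T)$, the elements of $\bar A$ have no non-zero common kernel in $\bar P$.

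Put $\sP:=\DD(\bar P)$. As $\bar A$ is stable under $\mu_n$, we have
\[\DD(\bar A)=\bigoplus_j\sA_j,\qquad\sA_j\subseteq\Hom(\sP,\sH_j),\]
and as this is a Fontaine--Laffaille submodule,
\begin{equation}\label{eq_step}
\sA_{pj}=\phi\circ(\gr\sA_j)\circ\phi_\sP^{-1}.
\end{equation}
Let $\sQ\subseteq F^{c-k}\sP$ be the reduction of the lattice $\DD(P)\cap\ep^cF^{c-k}\DD(\cE/\mathfrak l)$. By our supposition $\sQ\ne0$. The span $\sA_j(\sQ)\subseteq\sH_j$ has two properties:
\begin{description}
\item[(fil)] It is contained in $F^c\sH_j$. Indeed, $\DD(I)=F^k\DD(I)$, so the elements of $\sA_j$ raise filtrations by $k$.
\item[(idem)] Each of its elements lifts to an element of $\DD(T)_j$ fixed by $\ep^c$. This follows from Lemma \ref{lem_End}.
\end{description}
We call $j\in(\Z/n)^\times$ \emph{active} if $\sA_{pj}(\sQ)\ne0$.

\begin{lemma}\label{lem_active}
The proportion of active elements of $(\Z/n)^\times$ is at least $\delta:=1/(h(h+1))$.
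\end{lemma}
\begin{proof}
Let $\sN_j\subseteq\sP$ be the common kernel of $\sA_j$. We must bound from below the proportion of $j$ with $\sQ\not\subseteq\sN_j$. For an orbit $o\subseteq(\Z/n)^\times$ of multiplication by $p$, put $\sN_o:=\bigcap_{j\in o}\sN_j$.

We first show that $\sQ\not\subseteq\sN_o$ for a proportion $\ge1/h$ of the orbits. The orbits correspond to the primitive idempotents $e_o$ of the faithful part of $\F_p[\mu_n(\Qb)]$. These idempotents are fixed by $G_{\Q_p}$ and permuted transitively by $G_\Q$. Let $\bar P_o\subseteq\bar P$ be the common kernel of $e_o\bar A$. Then $\DD(\bar P_o)=\sN_o$, and $\sigma\bar P_o=\bar P_{\sigma o}$ for $\sigma\in G_\Q$.

Since $\bigcap_o\bar P_o=0$ and $\dim\bar P\le h$, there are orbits $o_1,\dots,o_h$ with $\bigcap_l\bar P_{o_l}=0$. Then $\bigcap_l\bar P_{\sigma o_l}=0$, and hence $\bigcap_l\sN_{\sigma o_l}=0$, for every $\sigma$. So one of the $\sN_{\sigma o_l}$ fails to contain $\sQ$, and averaging over $\sigma$ proves the claim.

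Now fix an orbit $o$, and for $j\in o$ put $\sN_j^{(m)}:=\sN_j\cap\sN_{pj}\cap\dots\cap\sN_{p^mj}$. By (\ref{eq_step}) we have $\phi_\sP(\gr\sN_j^{(m)})\subseteq\sN_{pj}^{(m)}$. Going once around the orbit, we see that $\dim\sN_j^{(m)}$ is independent of $j\in o$. It is non-increasing in $m$, so it takes the same value at $m$ and $m+1$ for some $m\le h$.

For this $m$, the equality $\sN_j^{(m+1)}=\sN_j^{(m)}\cap\sN_{pj}^{(m)}$ forces $\sN_j^{(m)}=\sN_{pj}^{(m)}$ for all $j\in o$. Hence $\sN_j^{(h)}=\sN_o$. So if $\sQ\not\subseteq\sN_o$, then any $h+1$ consecutive elements of $o$ include a $j$ with $\sQ\not\subseteq\sN_j$. All orbits have the same size, and the lemma follows.
\end{proof}

Let $j\in(\Z/n)^\times$, and let $\kappa$ be the cell containing $j/n$. The \emph{state} of $j$ is the pair
\[\big(\kappa,\ \gr\sA_j\subseteq\Hom(\gr\sP,\sG_\kappa)\big).\]
There are at most $Np^{(h\beta)^2}$ states. The \emph{digit} of $j$ is the cell containing the real number $pj/n$; it is one of the $p$ cells in $p\kappa$.

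By (\ref{eq_step}) and Lemma \ref{lem_digit}(ii), the space $\sA_{pj}$, viewed inside $\Hom(\sP,\widetilde\sH_\kappa)$, is $\Phi_\kappa\circ(\gr\sA_j)\circ\phi_\sP^{-1}$. It thus depends only on the state of $j$, and so does the property of being active. The filtration on $\widetilde\sH_\kappa\cong\sH_{pj}$, and the identification of its associated graded with some $\sG_{\kappa'}$, depend only on the digit of $j$. Therefore \emph{the state and the digit of $j$ determine the state of $pj$}.

\begin{lemma}\label{lem_forbid}
The elements $j$ with a given active state have at most $p/\gamma$ different digits, where $\gamma:=(1-\frac1{2Nw})^{-1}>1$.
\end{lemma}
\begin{proof}
The state determines a cell $\kappa$ and a non-zero subspace $Y=\sA_{pj}(\sQ)\subseteq\widetilde\sH_\kappa$. Let $J$ and $\Delta$ be as in Corollary \ref{cor_spread}, and let $a$ be an integer such that $a+J\subseteq p\kappa$ and $p\nmid\Delta(-a)$. We claim that some cell in $a+J$ is not the digit of any $j$ with the given state.

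Suppose otherwise. Lemmas \ref{lem_digit}(i) and \ref{lem_shift}(i) give isomorphisms
\begin{equation}\label{eq_window}
\widetilde\sH_\kappa\cong\mathbb H^i(X_{\F_p},\cK_{a+J}(0))\cong\mathbb H^i(X_{\F_p},\cK_J(-a))=\M_R\otimes_{R,\,s\mapsto-a}\F_p.
\end{equation}
Let $\lambda\subseteq J$ be a cell, and choose $j$ with the given state and with digit $a+\lambda$. Then (fil) says that (\ref{eq_window}) carries $Y$ into the image of $\mathbb H^i(\sigma_{\ge c}\cK_\lambda(-a))$.

Moreover $s_0:=pj/n-a$ lies in $\lambda$ and is congruent to $-a$ modulo $p$, so $\Delta(s_0)\in\Z_p^\times$. The map
\[\DD(T)_{pj}\cong\mathbb H^i(X_{\Z_p},\cK_\lambda(s_0))\longrightarrow\mathbb H^i(X_{\Z_p},\cK_J(s_0))=\M_R\otimes_{R,\,s\mapsto s_0}\Z_p\]
reduces to (\ref{eq_window}). Rationally it is multiplication by a power of $t$, so it commutes with $\ep^c$. By (idem), therefore, (\ref{eq_window}) carries $Y$ into $\ep^c\M_R\otimes\F_p$. Now Corollary \ref{cor_spread}(ii) forces $Y=0$, which proves the claim.

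The interval $p\kappa$ has length $p/N$, so it contains at least $p/(Nw)-2$ disjoint intervals $a+J$. The corresponding integers $a$ are distinct modulo $p$, so at most $\deg\Delta$ of them satisfy $p\mid\Delta(-a)$. As $p$ is large, at least $p/(2Nw)$ digits are excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
The \emph{word of length $m$} of $j$ consists of the state of $j$ and the digits of $j,pj,\dots,p^{m-1}j$. Let $\Omega_m$ be the set of words of length $m$ which occur. A word $\omega\in\Omega_m$ determines the states of $j,pj,\dots,p^mj$; let $\operatorname{act}(\omega)$ be the number of active elements among $j,\dots,p^{m-1}j$.

A word in $\Omega_m$ has at most $p$ extensions in $\Omega_{m+1}$. By Lemma \ref{lem_forbid} it has at most $p/\gamma$ if the state of $p^mj$ is active. By induction,
\[\sum_{\omega\in\Omega_m}\gamma^{\operatorname{act}(\omega)}\le Np^{(h\beta)^2}\,p^m.\]

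Let $m$ be minimal such that $p^m\ge n$. The word of length $m$ of $j$ determines the cell containing $p^mj/n$, hence determines $j$. So $\Omega_m$ is in bijection with $(\Z/n)^\times$. By Lemma \ref{lem_active} the mean of $\operatorname{act}$ on $\Omega_m$ is at least $\delta m$. Writing $\varphi$ for Euler's function, we get by convexity
\[\varphi(n)\,\gamma^{\delta m}\le Np^{(h\beta)^2}p^m\le Np^{(h\beta)^2+1}\,n.\]
Since $n/\varphi(n)\le1+\log_2n\le1+m\log_2p$, this gives
\[\gamma^{\delta m}\le Np^{(h\beta)^2+1}(1+m\log_2p).\]
As $\gamma>1$, $\delta>0$, $N$, $h$ and $\beta$ are constants, it follows that $m<C\log p$ for some constant $C$. Then $\log n\le m\log p<C(\log p)^2$, which contradicts $(*)$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\V'\subseteq\V$ be the subsheaf killed by $\mathfrak l$. It is defined over $B$ because $\mathfrak l$ is $G_\Q$-stable. Since $\cE$ is semisimple, $\mathfrak l$ is generated by an idempotent, whose kernel on $H^1(B_{n,\Qb},\V)$ is $H^1(B_{n,\Qb},\V')$. So this group contains $I$.

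It remains to show that $\DD(V')\subseteq F^k\DD(V)$. We extend scalars along an embedding $\Q_p\hookrightarrow\C$. By Lemma \ref{lem_End} and (\ref{eq_dec}) we have $\DD(\cE)_\C=\bigoplus_\alpha\End(E_\alpha)$ as filtered algebras, and
\[\DD(V')_\C=\bigoplus_\alpha E'_\alpha\otimes\cW_{\alpha,b},\]
where $E'_\alpha\subseteq E_\alpha$ is the subspace killed by $\DD(\mathfrak l)$. As $\cW_\alpha=F^0\cW_\alpha$, it is enough to prove that $E'_\alpha\subseteq F^kE_\alpha$.

If $\cW_\alpha$ is Kummer, then $\End(E_\alpha)$ kills $\DD(H^i_n)_\C$ by Remark \ref{rem_H}. It therefore lies in $\DD(\mathfrak l)_\C$, the annihilator of $\DD(I)_\C$, and so $E'_\alpha=0$.

Otherwise let $c$ be minimal such that $F^cE_\alpha=0$. Then $1\le c\le d$, and $\ep^c$ is the identity on $E_\alpha$. By Proposition \ref{prop_key}, the space $F^{c-k}\End(E_\alpha)$ kills $E'_\alpha$. But this space contains every linear map $E_\alpha\to F^{c-1}E_\alpha$ which vanishes on $F^kE_\alpha$, and $F^{c-1}E_\alpha\ne0$. Hence $E'_\alpha\subseteq F^kE_\alpha$.
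\end{proof}

\section{An application to Galois images}\label{sec_image}
We now deduce Theorem \ref{intro_image}. It is essential here that Corollary \ref{cor_tate} holds for an arbitrary morphism, since we apply it to convolution powers of $f$. All sheaves in this section have coefficients in $\Qb_p$.

Perverse sheaves on $\mathbb G_{m,\Qb}$, modulo those of Euler characteristic zero, form a Tannakian category $\mathcal T$ under convolution \cite[\S3.7]{GL}, \cite{Kramer}. In $\mathcal T$ the $!$- and $*$-convolutions agree, and the dual of an object is the pullback of its Verdier dual under the inversion $\mathrm{inv}$ of $\Gm$. Punctual objects have commutative Tannaka groups.

Consider the complexes whose local monodromy eigenvalues at $0$ and $\infty$ are $N$th roots of unity. This class is stable under convolution, because the monodromy on the nearby cycles of $t_1t_2$ at $0$ or $\infty$ is locally obtained by rotating one of the two coordinates. If $\chi^N\neq1$, then the functor
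\[\omega_\chi:=H^0(\mathbb G_{m,\Qb},-\otimes\cL_\chi)=H^0_c(\mathbb G_{m,\Qb},-\otimes\cL_\chi)\]
is exact on the perverse sheaves in this class and kills those of Euler characteristic zero. By the K\"unneth formula it is a fibre functor on their image in $\mathcal T$. We enlarge $N$ when necessary, so that this applies to the finitely many auxiliary sheaves below.

Put $X^\times:=f^{-1}(\Gm)$ and $\cP:={}^p\mathcal H^i(Rf_*\Qb_p)|_{\Gm}$. By the decomposition theorem $\cP$ is geometrically semisimple, and is canonically the sum of $\iota_*\V[1]$ and a punctual sheaf. For $n$ large we have $H_\chi=\omega_\chi(\cP)$, and this is pure of weight $i$. By definition, $\mathbf G_\chi\subseteq GL(H_\chi)$ is the Tannaka group of $\cP$ with respect to $\omega_\chi$. We write $\mathfrak s$ for its derived Lie algebra, which is semisimple.

Since $\cP$ is defined over $\Q$, the group $G_{\Q(\mu_n)}$ normalises $\mathbf G_\chi$. By relative Hard Lefschetz, $\cP$ is Verdier self-dual over $\Q$ up to a Tate twist. So its Tannakian dual is $\mathrm{inv}^*\cP$, and there is an isomorphism
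\begin{equation}\label{eq_dual}
\End(H_\chi)\cong H_\chi\otimes H_{\bar\chi}(i),\qquad\bar\chi:=\chi^{-1},
\end{equation}
which is equivariant for both $\mathbf G_\chi$ and $G_{\Q(\mu_n)}$.

\begin{lemma}\label{lem_conv}
For each $r\ge1$ there is a morphism $f_r:X_{(r)}\to\PP^1$, as in the Introduction, with the following property. Let $\cP_r:={}^p\mathcal H^{2ir}(Rf_{r*}\Qb_p)|_{\Gm}$. Then there is a monomorphism $\cP^{*r}*(\mathrm{inv}^*\cP)^{*r}\to\cP_r$ in $\mathcal T$ which, for large $n$, induces a $G_{\Q(\mu_n)}$-equivariant injection
\[H_\chi^{\otimes r}\otimes H_{\bar\chi}^{\otimes r}\longrightarrow\omega_\chi(\cP_r).\]
\end{lemma}
\begin{proof}
Let $g:(X^\times)^{2r}\to\Gm$ be the function $t_1\cdots t_r/(t_{r+1}\cdots t_{2r})$. Let $X_{(r)}$ be a smooth, projective compactification of its source to which $g$ extends as a morphism $f_r$. Over $\Gm$ we have maps
\[Rg_!\Qb_p\longrightarrow Rf_{r*}\Qb_p\longrightarrow Rg_*\Qb_p.\]
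Their composition is the map from a $!$-convolution to the corresponding $*$-convolution, so on perverse cohomology it is an isomorphism in $\mathcal T$. The first map is therefore a monomorphism in $\mathcal T$. We restrict it to the K\"unneth summand $\cP^{*r}*(\mathrm{inv}^*\cP)^{*r}$. On applying $\omega_\chi$ we obtain the K\"unneth map into the compactly supported cohomology of $(X^\times)^{2r}$, followed by extension by zero, and both are Galois-equivariant.
\end{proof}

The next proof uses the purity of the determinant of a subrepresentation, a device which goes back to Faltings' proof of the Tate conjecture for abelian varieties \cite{FalEnd}.

\begin{proposition}\label{prop_sub}
There is a constant $C$ such that, under $(*)$, every subspace $I\subseteq H_\chi$ which is stable under an open subgroup of $G_{\Q(\mu_n)}$ is stable under $\mathfrak s$.
\end{proposition}
\begin{proof}
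Choose $C$ so that Corollary \ref{cor_tate} holds for the morphisms $f_r$ with $r\le\dim H_\chi$; this dimension is a constant. Let $r=\dim I>0$, and let $K\supseteq\Q(\mu_n)$ be a finite Galois extension of $\Q$ such that $G_K$ preserves $I$. Then $G_K$ acts on $\bigwedge^rI$ by a Hodge--Tate character $\psi$. It comes from an algebraic Hecke character \cite[Ch.~III]{Serre}, which has weight $ir$ by purity.

Let $\sigma\in G_\Q$ be a complex conjugation. Then $\sigma I\subseteq H_{\bar\chi}$, and $G_K$ acts on $\bigwedge^r\sigma I$ by the conjugate character $\psi^\sigma$. The infinity type of an algebraic Hecke character factors through the maximal CM or totally real subfield, and its exponents at conjugate embeddings add up to the weight. Hence $\psi\psi^\sigma$ is the product of $\Qb_p(-ir)$ and a character of finite order. In other words, a generator $\xi$ of the line
\[\textstyle\bigwedge^rI\otimes\bigwedge^r\sigma I\subseteq H_\chi^{\otimes r}\otimes H_{\bar\chi}^{\otimes r}\]
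is a Tate class.

By Corollary \ref{cor_tate} for $f_r$, the image of $\xi$ in $\omega_\chi(\cP_r)$ lies in the fibre of the punctual summand of $\cP_r$. It is therefore fixed by the derived group of the Tannaka group of $\cP\oplus\cP_r$. By Lemma \ref{lem_conv} so is $\xi$. This derived group thus preserves the line $\bigwedge^rI$, hence the subspace $I$. It surjects onto the derived group of $\mathbf G_\chi$, which completes the proof.
\end{proof}

\begin{theorem}\label{thm_image}
There is a constant $C$ such that, under $(*)$, the Lie algebra $\mathfrak h$ of the Zariski closure of the image of $G_{\Q(\mu_n)}$ in $GL(H_\chi)$ contains $\mathfrak s$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop_sub} to $f_1$ in degree $2i$. By (\ref{eq_dual}) and Lemma \ref{lem_conv}, every subspace of $\End(H_\chi)$ which is stable under an open subgroup of the Galois group is stable under $\mathfrak s$. In particular $[\mathfrak s,\mathfrak h]\subseteq\mathfrak h$, and so $\mathfrak s\cap\mathfrak h$ is an ideal of $\mathfrak s$. Let $\mathfrak s'$ be the complementary ideal.

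Since $\mathfrak h$ normalises $\mathfrak s$, it normalises every ideal of $\mathfrak s$. Therefore $[\mathfrak h,\mathfrak s']\subseteq\mathfrak h\cap\mathfrak s'=0$. So every line in $\mathfrak s'$ is fixed by an open subgroup of the Galois group, and is consequently an ideal of $\mathfrak s$. As $\mathfrak s$ is semisimple, this forces $\mathfrak s'=0$.
\end{proof}

\begin{corollary}\label{cor_ss}
Let $f$ be a Lefschetz pencil as in Corollary \ref{cor_lef}. There is a constant $C$ such that, under $(*)$, the $G_\Q$-representation $H^*(X_n)^\new$ is semisimple.
\end{corollary}
\begin{proof}
Take $i=d$. By the proof of Corollary \ref{cor_lef}, the space $H^*(X_n)^\new\otimes\Qb_p$ is the sum of the $H_\chi$. Each $H_\chi$ is in turn a sum of spaces $H'=\omega_\chi(\cP')$, where $\cP'$ is a simple perverse sheaf defined over a number field. It suffices to show that $\mathfrak h$ acts semisimply on each $H'$.

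Let $\mathbf G'$ be the Tannaka group of $\cP'$, which acts irreducibly on $H'$. By the Riemann--Hilbert correspondence and \cite{LSa}, it is the difference Galois group of the Mellin transform of $\cP'$ over $\C(s)$. Its group of components is therefore cyclic \cite[Prop.~1.20]{vdPS}. By Clifford theory, $H'$ is a sum of pairwise non-isomorphic irreducible representations of the identity component of $\mathbf G'$.

An open subgroup of the Galois group normalises $\mathbf G'$, so it permutes these summands, and hence $\mathfrak h$ preserves each of them. Each is irreducible under $\mathfrak s$, and thus under $\mathfrak h$ by Theorem \ref{thm_image}.
\end{proof}

\end{document}
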